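\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\title{The slice formula for Bernstein-Sato polynomials\\ without multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\H{o}rincz showed that the Bernstein-Sato polynomial of a semi-invariant $f$ on $M_{m,n}\oplus F$ is the product of that of a determinantal ideal and that of a slice of $f$, provided that the slice is multiplicity-free. We prove a decomposition that holds for every semi-invariant, and deduce the product formula for families with unbounded multiplicities. When $f$ has multiplicity-free weight, we give a necessary and sufficient geometric condition for the product formula, on a larger class of representations. In general, neither side of the product formula divides the other. We also prove that the degree of a Bernstein-Sato polynomial is at least the multiplicity of the hypersurface. This settles a conjecture of Caracciolo, Sokal and Sportiello, and L\H{o}rincz's conjecture on ideals generated by multiplicity-free tuples.
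\end{abstract}

\section*{Introduction}

Sato and Sugiyama \cite{SS} found that a multiplicity one property makes the $b$-function of a semi-invariant on a reducible representation split into two factors. This was applied to quivers of type $\mathbb A$ in \cite{Su}. In \cite{L}, L\H{o}rincz interpreted both factors as Bernstein-Sato polynomials. His main result \cite[Theorem 2.15]{L} concerns a semi-invariant $f$ of $\GL(m)\times\GL(n)\times G'$ on $M_{m,n}\oplus F$, where $m\le n$ and $\GL(m)$ acts trivially on $F$. Let $v=[\mathrm{Id}_m\ 0]$, let $f_v=f(v,\cdot)$ be the slice of $f$, and let $I\subset\C[M_{m,n}]$ be the ideal of coefficients of $f$, which is a power of the ideal of maximal minors. If the weight of $f_v$ is multiplicity-free on the slice, then
\begin{equation}\label{eq:product}
b_f(s)=b_I(s)\cdot b_{f_v}(s).
\end{equation}
The later equivariant computations in \cite{Lhol,LY} also depend on multiplicity one hypotheses. Here we determine what happens without one.

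First, we prove that \emph{every} semi-invariant on $M_{m,n}\oplus F$ satisfies
\[b_f(s)=b_I(s)\cdot b^\circ_{f_v}(s),\]
where $b^\circ_{f_v}$ is a rational function defined by a functional equation on the slice (Theorem \ref{thm:all}). It equals $b_{f_v}$, so that (\ref{eq:product}) holds, in two situations that involve no multiplicities. One is that $f_v$ satisfies the Cayley identity (Corollary \ref{cor:cayley}); this contains L\H{o}rincz's theorem. The other is that $f_v$ is a polynomial in the linear forms fixed by the unipotent radical of the parabolic subgroup attached to $v$ (Theorem \ref{thm:linear}).

Second, suppose only that $f$ itself has multiplicity-free weight, as is the case on any reductive prehomogeneous space. Let $(v,y_0)$ lie on the closed orbit in $\{f\ne0\}$. We prove that (\ref{eq:product}) holds \emph{if and only if} the unipotent radical of the stabilizer of $y_0$ has a dense orbit on the Grassmannian (Theorem \ref{thm:iff}). In this result the maximal minors may be replaced by any multiplicity-free tuple in the sense of \cite{LRWW}, for any connected reductive group.

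That generality requires the Bernstein-Sato polynomial of the ideal generated by such a tuple. A formula for it is conjectured in \cite[Section 1.3]{L}. It was proved for maximal minors and sub-maximal Pfaffians in \cite{LRWW}, and for powers of the ideal of maximal minors in \cite{L}. We prove it in general (Theorem \ref{thm:tuple}), using a theorem of Musta\c{t}\u{a} \cite{Mu} and the inequality
\[\deg b_{f,z}\ \ge\ \operatorname{mult}_z f,\]
which we establish for all polynomials (Theorem \ref{thm:degree}). Its homogeneous case is \cite[Conjecture 9.1]{CSS}.

As an illustration, let $g$ be any form of degree $d$ in $l$ variables, and let $x,y_1,\dots,y_l$ be vectors of $n$ variables each. Then $f=g(x\cdot y_1,\dots,x\cdot y_l)$ has
\[b_f(s)=b_g(s)\prod_{j=0}^{d-1}\Big(s+\frac{n+j}{d}\Big).\]
In particular, (\ref{eq:product}) holds for $(x\cdot y_1)(x\cdot y_2)$ if we slice at $x$. For $n\geq 2$, it fails for the same polynomial if we slice at $y_1$.

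Section \ref{sec:b} contains the degree bound and the result on ideals. The decomposition theorems are proved in Section \ref{sec:slices}. Section \ref{sec:ex} gives examples, counterexamples, and the consequences for quivers.

\begin{notation}
Weights are written additively, and $\doteq$ means equality up to a non-zero constant factor. As in \cite{L}, we put $[s]^d_{a,b}=\prod_{i=a+1}^b\prod_{j=0}^{d-1}(ds+i+j)$. Results of \cite{L} are numbered as in its first arXiv version.
\end{notation}

\section{Bernstein-Sato polynomials}\label{sec:b}

\subsection{Definitions}

Let $V$ be a finite-dimensional complex vector space with Weyl algebra $D_V$, and let $0\ne f\in\C[V]$. The Bernstein-Sato polynomial $b_f$ is the monic generator of the ideal of those $b\in\C[s]$ for which $Q(s)f^{s+1}=b(s)f^s$ for some $Q\in D_V[s]$. Allowing operators regular at a point $z$ gives the local polynomial $b_{f,z}$, which divides $b_f$. Their roots are negative rational numbers \cite{Ka}. We will often use that if $Q(k)f^{k+1}$ is a scalar multiple of $f^k$ for all large integers $k$, then the scalar is a polynomial in $k$ and the identity holds for an indeterminate $s$.

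Fix a Hermitian product on $V$ and orthonormal coordinates $z_i$. We give $\C[V]$ the inner product
\[\langle a,a'\rangle=\pi^{-\dim V}\int_V a\,\overline{a'}\,e^{-|z|^2}.\]
The adjoint of $z_i$ is $\partial_i$. Thus every $Q\in D_V[s]$ has an adjoint $Q^*\in D_V[s]$, with $s^*=s$, and $a^*=\bar a(\partial)$ for a polynomial $a$.

\begin{definition}
A non-zero homogeneous polynomial $f$ \emph{satisfies the Cayley identity} if $f^*f^{s+1}=b(s)f^s$ for some $b\in\C[s]$.
\end{definition}

In this case $\deg b\le\deg f$, and $b(k)=\|f^{k+1}\|^2/\|f^k\|^2$ for $k\in\N$.

Throughout, $G$ is a connected reductive group with maximal compact subgroup $K$, and Hermitian products on $G$-modules are $K$-invariant. The weight $\sigma$ of a semi-invariant $f$ is \emph{multiplicity-free} if, for every $k\in\N$, all semi-invariants of weight $k\sigma$ are scalar multiples of $f^k$. Such an $f$ is homogeneous. It satisfies the Cayley identity, because $f^*f^{k+1}$ has weight $k\sigma$.

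\subsection{A lower bound for the degree}

The proof below compares two estimates for an $\ell$-adic valuation. Reduction of the functional equation modulo a prime was used for a different purpose in \cite{MTW}.

\begin{theorem}\label{thm:degree}
For every non-zero $f\in\C[V]$ and every $z\in V$, we have $\deg b_{f,z}\ge\operatorname{mult}_zf$.
\end{theorem}

\begin{proof}
Take the point to be $0$. Put $\mu=\operatorname{mult}_0f$ and $b=b_{f,0}=\prod_i(s+r_i)$, with $r_i\in\mathbb Q_{>0}$. Clearing denominators gives $Q\in D_V[s]$ and $u\in\C[V]$ with $u(0)=1$ such that
\[Q(j)f^{j+1}=u\,b(j)f^j\qquad(j\in\N).\]
The coefficients of $f,u,Q$ generate a finitely generated $\mathbb Q$-algebra. A homomorphism from it to $\overline{\mathbb Q}$ preserves these identities, fixes $b$, and does not lower the multiplicity. So we may assume that all coefficients lie in a number field. Choose a prime $\ell$ and an extension $\val$ of the $\ell$-adic valuation such that these coefficients and the $r_i$ lie in the valuation ring $R$.

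For a power series $a=\sum a_\alpha z^\alpha$ over $R$, put $\val(a)=\inf_\alpha\val(\alpha!\,a_\alpha)$. Differentiation does not decrease this number. Neither does multiplication by a power series over $R$, because $\alpha!$ divides $(\alpha+\alpha')!$. Since
\[b(0)\cdots b(k-1)=u^{-1}Q(0)\cdots u^{-1}Q(k-1)\,f^k,\]
Legendre's formula gives
\[\val\big(b(0)\cdots b(k-1)\big)\ \ge\ \min_{|\alpha|=\mu k}\val(\alpha!)\ \ge\ \frac{\mu k}{\ell-1}-O(\log k).\]
On the other hand, at most $k/\ell^e+1$ integers $j\in[0,k)$ satisfy $\val(j+r_i)\ge e$, and none do once $\ell^e$ exceeds a fixed multiple of $k$. So the left side is at most $k\deg b/(\ell-1)+O(\log k)$. Now let $k\to\infty$.
\end{proof}

For semi-invariants of multiplicity-free weight, the following consequence is known; see \cite{Gy} and \cite[Theorem 1.2]{L}.

\begin{corollary}\label{cor:minimal}
If $f$ satisfies the Cayley identity $f^*f^{s+1}=b(s)f^s$, then $b_f\doteq b$ and $\deg b_f=\deg f$.
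\end{corollary}

\begin{proof}
The polynomial $b$ is a non-zero multiple of $b_f$, and $\deg b\le\deg f\le\deg b_f$.
\end{proof}

\subsection{Ideals generated by multiplicity-free tuples}\label{subsec:tuple}

Let $E$ be a $G$-module and let $p_1,\dots,p_r\in\C[E]$ be non-constant. Write $M_k$ for the span of the products of $k$ of them. The tuple is \emph{multiplicity-free} \cite{LRWW} if each $M_k$ is an irreducible $G$-module of multiplicity one in $\C[E]$. The $p_i$ are then homogeneous of a common degree, and we take them to be an orthonormal basis of $M_1$. Let $I$ be the ideal they generate.

The operator $\Delta=\sum_ip_i^*p_i$ is $G$-invariant, so it acts on $M_k$ by a scalar $b_1(k)$. Applying it to $p_1^k$ shows that $b_1$ is a polynomial. It is denoted by $P_{\underline f}$ in \cite{L}, where the next statement is conjectured.

\begin{theorem}\label{thm:tuple}
For every multiplicity-free tuple, $b_I\doteq b_1$ and $\deg b_I=\deg p_1$.
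\end{theorem}

\begin{proof}
Let $g=\sum_ip_it_i$, with new variables $t_i$. By \cite[Theorem 1.1]{Mu}, $b_g(s)=(s+1)b_I(s)$. We have
\[g^*g^{k+1}=(k+1)\,\Delta g^k=(k+1)\,b_1(k)\,g^k.\]
Both assertions now follow from Corollary \ref{cor:minimal}.
\end{proof}

\section{Slices and decompositions}\label{sec:slices}

\subsection{Slices}\label{subsec:setting}

Let $V=E\oplus F$ be an orthogonal sum of $G$-modules. Throughout this section,
\[f(x,y)=\sum_{i=1}^rp_i(x)h_i(y)\]
is a non-zero semi-invariant of weight $\sigma$, where $p_1,\dots,p_r$ is a multiplicity-free tuple on $E$. We keep the notation $M_k,I,\Delta,b_1$. Nothing is assumed about multiplicities in $\C[F]$ or $\C[V]$.

Fix a Borel subgroup $B$, and take the maximal torus that complexifies $B\cap K$. Choose the $p_i$ to be weight vectors, with $p=p_1$ of lowest weight. Let $P^-$ be the stabilizer of $\C p$, let $P\supset B$ be the opposite parabolic subgroup, and put $L=P\cap P^-$. The unipotent radicals $U,U^-$ have Lie algebras $\uu,\uu^-$, and are exchanged by taking adjoints. We have $K\cap P=K\cap L$. Every $G$-module $W$ has an orthogonal, $L$-stable decomposition
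\begin{equation}\label{eq:split}
W=W^U\oplus\uu^-W.
\end{equation}

Let $C\subset M_1^*$ be the cone over the closed orbit $G/P$, and let $\varepsilon:E\to M_1^*$ be the evaluation map. The closure of $\varepsilon(E)$ is a non-zero $G$-stable cone with coordinate ring $\bigoplus M_k$, so it contains $C$. By irreducibility each $M_k$ restricts injectively to $C$. Hence $\varepsilon(E)=C$, and there is $v\in E$ with $p_i(v)=\delta_{i1}$. The \emph{slice} of $f$ is
\[h=f_v=f(v,\cdot)=h_1.\]
It is a non-zero $P$-semi-invariant. We denote its weight by $\lambda$, and the irreducible $G$-module that it generates by $V_\lambda$.

Let $S_k$ be the space of $G$-semi-invariants of weight $k\sigma$ in $M_k\otimes\C[F]$. Let $A_k$ be the space of $P$-semi-invariants of weight $k\lambda$ in $\C[F]$.

\begin{lemma}\label{lem:norm}
Evaluation at $v$ is an isomorphism $S_k\to A_k$. Its inverse $w\mapsto\wt w$ satisfies
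\[\langle\wt w,\wt w'\rangle=\kappa_k\langle w,w'\rangle,\qquad\text{where }\kappa_k=\dim M_k\cdot\|p^k\|^2.\]
Moreover, $\kappa_{k+1}/\kappa_k=b_1(k)$.
\end{lemma}

\begin{proof}
Elements of $S_k$ are $G$-maps from $M_k^*$, twisted by $k\sigma$, to $\C[F]$. Evaluation at $v$ is a highest weight vector of $M_k^*$, of norm $\|p^k\|^{-1}$. This gives the isomorphism. By Schur's lemma each such map is a multiple of an isometry, which gives the factor $\kappa_k$.

Let $\mu:M_1\otimes M_k\to M_{k+1}$ be multiplication. Then $\operatorname{tr}(\mu^*\mu)=\operatorname{tr}(\Delta|M_k)=b_1(k)\dim M_k$. The operator $\mu\mu^*$ is a scalar, and testing on $p^{k+1}$ shows that it is $\|p^{k+1}\|^2/\|p^k\|^2$. Comparing traces proves the last assertion.
\end{proof}

\subsection{Lifting functional equations}

\begin{definition}
A \emph{lowering operator} is a $P^-$-semi-invariant $Q\in D_F[s]$ of weight $-\lambda$.
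\end{definition}

For such a $Q$ there is a unique linear map $M_1\to D_F[s]$, $p_i\mapsto Q_i$, that is equivariant up to the twist by $\sigma$ and has $Q_1=Q$. We put
\[\wt Q=\sum_ip_i^*Q_i.\]
The operators $\wt Q$ are exactly the $G$-semi-invariants of weight $-\sigma$ in $\sum_ip_i^*D_F[s]$. For example, $h^*$ is a lowering operator, and its lift is $f^*$.

The next proof follows the two steps of the decomposition in \cite[Theorem 1.12]{SS}. The step that uses multiplicity one there is obtained here from the slice.

\begin{proposition}\label{prop:lift}
If $Q$ is a lowering operator and $Qh^{s+1}=b(s)h^s$, then $\wt Qf^{s+1}=b_1(s)b(s)f^s$.
\end{proposition}

\begin{proof}
Set $s=k\in\N$. For $i>1$, the operator $Q_i$ is a linear combination of commutators $[\xi_1,[\dots,[\xi_a,Q]]]$ with $a\ge1$ and $\xi_j\in\uu$. Since $\uu$ kills both $h^{k+1}$ and $Qh^{k+1}$, we get $Q_ih^{k+1}=0$ for $i>1$. Hence all the polynomials
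\[Q_if^{k+1}-b(k)\,p_if^k\ \in\ M_{k+1}\otimes\C[F]\]
vanish at $x=v$. Their span is $G$-stable and $M_{k+1}$ is irreducible, so they are zero. Therefore $\wt Qf^{k+1}=b(k)\Delta f^k=b_1(k)b(k)f^k$.
\end{proof}

\begin{corollary}\label{cor:cayley}
If $h$ satisfies the Cayley identity, then so does $f$, and $b_f=b_I\,b_h$.
\end{corollary}

\begin{proof}
Take $Q=h^*$, and apply Corollary \ref{cor:minimal} and Theorem \ref{thm:tuple}.
\end{proof}

If $\lambda$ is multiplicity-free for the action of $L$ on $F$, then $h$ satisfies the Cayley identity. This recovers the formula of \cite[Theorem 2.15]{L}.

\subsection{Arbitrary semi-invariants}\label{subsec:all}

In this subsection we work in the setting of that theorem. Thus $E=M_{m,n}$ with $m\le n$, and $G=\GL(m)\times\GL(n)\times G'$, where $\GL(m)$ acts trivially on $F$ and $G'$ acts trivially on $E$.

Let $f$ be any non-zero semi-invariant that depends on $x$. By the first fundamental theorem \cite{Pr}, $f$ is homogeneous of some degree $d\ge1$ in the maximal minors. The products of $dk$ maximal minors span an irreducible module $M_k$, which is the whole space of $\GL(m)$-semi-invariants of the corresponding weight. So Section \ref{subsec:setting} applies, and $S_k$ consists of \emph{all} semi-invariants of weight $k\sigma$. The ideal $I$ is the $d$th power of the ideal of maximal minors, and $b_I\doteq[s]^d_{n-m,n}$ by \cite[Theorem 1.7]{L}.

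Let $\pi_k:\C[F]\to A_k$ be the orthogonal projection. If $w$ is an $L$-semi-invariant of weight $k\lambda$, then $\pi_kw$ is its $G$-isotypic component of highest weight $k\lambda$, and $w-\pi_kw\in\uu^-\C[F]$ by (\ref{eq:split}).

\begin{definition}
Let $\mathcal B(h)$ be the set of $\beta\in\C(s)$ for which there is a lowering operator $Q$ with
\begin{equation}\label{eq:proj}
\pi_k\big(Q(k)h^{k+1}\big)=\beta(k)h^k\qquad\text{for all large }k.
\end{equation}
\end{definition}

This $\C[s]$-module depends only on $h$ and the action on $F$.

\begin{theorem}\label{thm:all}
The module $\mathcal B(h)$ is generated by one non-zero rational function $b_h^\circ$. If we normalize it to be a quotient of monic polynomials, then
\[b_f(s)=b_I(s)\cdot b_h^\circ(s).\]
\end{theorem}

\begin{proof}
We show that $b_1\mathcal B(h)=b_f\,\C[s]$. Let $Q$ be a lowering operator, set $s=k$, and take $w\in A_k$. Then $\wt Q^*\wt w=\sum_ip_iQ_i^*\wt w$ lies in $S_{k+1}$, and its value at $v$ is $Q^*w$. By Lemma \ref{lem:norm},
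\[\langle\wt Qf^{k+1},\wt w\rangle=\kappa_{k+1}\langle h^{k+1},Q^*w\rangle=\kappa_k\,b_1(k)\,\langle\pi_k(Qh^{k+1}),w\rangle.\]
Since $\wt Qf^{k+1}\in S_k$, its value at $v$ is therefore $b_1(k)\pi_k(Qh^{k+1})$. Thus (\ref{eq:proj}) is equivalent to
\[\wt Qf^{s+1}=b_1(s)\beta(s)f^s.\]
It remains to show that $b_f$ is attained by an operator of the form $\wt Q$.

Choose $T\in D_V[s]$ with $Tf^{s+1}=b_ff^s$. By reductivity we may take $T$ semi-invariant of weight $-\sigma$. The algebra $\C[E\oplus E^*]^{\operatorname{SL}(m)}$ is generated by the maximal minors in $x$, the maximal minors in the dual variables $\xi$, and the contractions $\sum_ax_{ai}\xi_{aj}$ \cite{Pr}. A minor in $x$ times a minor in $\xi$ is a determinant of contractions, and the contractions are the symbols of the vector fields of $\mathfrak{gl}(n)$ on $E$. Induction on the order gives
\[T\in\sum_ip_i^*\,\mathcal U\,D_F[s],\]
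where $\mathcal U\subset D_E$ is the algebra generated by these vector fields.

By semi-invariance, an element of $\mathfrak{gl}(n)$ acts on $f^{s+1}$ through $E$ in the same way as some element of $D_F[s]$. Since $D_E$ and $D_F$ commute, the same is true of every element of $\mathcal U$. So we may take $T\in\sum_ip_i^*D_F[s]$. Its semi-invariant component of weight $-\sigma$ satisfies the same equation and has the form $\wt Q$.
\end{proof}

\begin{theorem}\label{thm:linear}
If $h$ is a polynomial in $U$-invariant linear forms on $F$, then $b_h^\circ=b_h$. Hence $b_f=b_I\,b_h$.
\end{theorem}

\begin{proof}
Choose orthonormal coordinates $y=(y',y'')$ such that $y'$ spans $(F^*)^U$ and $y''$ spans $\uu^-F^*$. Then $h\in\C[y']$, and $\uu^-\C[F]$ lies in the ideal $(y'')$. For an operator $Q$ written with the derivatives on the right, let $Q_0$ be obtained by deleting all terms that contain $y''$ or $\partial_{y''}$. Reducing (\ref{eq:proj}) modulo $(y'')$ gives $Q_0h^{s+1}=\beta h^s$. Hence $\mathcal B(h)\subset b_h\C[s]$.

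Conversely, take $T$ with $Th^{s+1}=b_hh^s$. We may assume that $T=T_0$ and that $T$ is $L$-semi-invariant of weight $-\lambda$. It suffices to find a lowering operator that agrees with $T$ on $\C[y']$. By Schur's lemma, $T$ is a $\C[s]$-linear combination of operators
\[\sum_aa\,(\iota a)^*.\]
Here $\tau,\tau'\subset\C[y']$ are irreducible $L$-modules, $\iota:\tau\to\tau'$ identifies the twist of $\tau$ by $\lambda$ with $\tau'$, and $a$ runs over an orthonormal basis of $\tau$. We treat one such operator.

The modules $\tau,\tau'$ consist of $U$-invariants. They therefore generate irreducible $G$-modules $W,W'\subset\C[F]$ whose highest weights differ by $\lambda$. Restrict the Cartan projection $V_\lambda\otimes W\to W'$ to $h\otimes W$. After scaling, this extends $\iota$ to a $P$-semi-invariant map $\iota:W\to W'$ of weight $\lambda$. The weights of the center of $L$ show that it sends $\uu^-W$ into $\uu^-W'$.

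Complete the basis of $\tau$ by an orthonormal basis of $\uu^-W$, and put $Q=\sum_aa(\iota a)^*$, summed over the whole basis. Then $Q^*$ is the image of $\iota$ under a $G$-map $W'\otimes W^*\to D_F$, so $Q$ is a lowering operator. Each new term has $\iota a\in(y'')$ and therefore kills $\C[y']$.
\end{proof}

\subsection{A necessary and sufficient condition}

We return to the general setting of Section \ref{subsec:setting}, and write $F_h=\{h\ne0\}\subset F$.

\begin{theorem}\label{thm:iff}
Assume that $\sigma$ is multiplicity-free. Then $F_h$ contains a unique closed $P$-orbit. For a point $y_0$ of this orbit, the following are equivalent:
\begin{itemize}
\item[(a)] $b_f=b_I\,b_h$;
\item[(b)] $\deg b_h=\deg h$;
\item[(c)] $h$ satisfies the Cayley identity;
\item[(d)] the unipotent radical of the stabilizer $G_{y_0}$ has a dense orbit on $G/P$.
\end{itemize}
If these conditions fail, then $\deg b_f<\deg b_I+\deg b_h$.
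\end{theorem}

We keep the hypothesis on $\sigma$ until the end of the section. Thus $h$ is homogeneous and $A_k=\C h^k$. Also $\deg b_f=\deg f=\deg b_I+\deg h$. This proves (a)$\Rightarrow$(b). With Theorem \ref{thm:degree}, it shows that the last assertion follows from the equivalence. The implication (c)$\Rightarrow$(a) is Corollary \ref{cor:cayley}. If $h$ is constant, then $P=G$ and (a)--(d) all hold, so we assume $\deg h>0$ when proving the equivalence.

The open set $\{f\ne0\}\subset G/P\times F$ is isomorphic to $G\times^PF_h$. It is affine, and its ring of invariants is $\bigcup_kS_k/f^k=\C$. So it has a unique closed $G$-orbit, and $F_h$ has a unique closed $P$-orbit $\mathcal O$. For $E=M_{m,n}$ this open set is the quotient of $\{f\ne0\}\subset V$ by $\GL(m)$, so $(v,y_0)$ is the locally semi-simple point of $f$ in the terminology of \cite{L}.

By uniqueness, $\mathcal O$ is stable under scalars. We may therefore replace $G$ by $G\times\C^*\times\C^*$, where the new factors scale $E$ and $F$. This changes neither $\mathcal O$, nor $G/P$, nor the unipotent radical in (d). Let $\mathbb S$ be the unit sphere of $F$. Scale $f$ so that $\max_{\mathbb S}|h|=1$, and put $\Sigma=\{y\in\mathbb S:|h(y)|=1\}$.

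\begin{lemma}\label{lem:KN}
The set $\Sigma$ is a single $(K\cap L)$-orbit contained in $\mathcal O$. For $y\in\Sigma$, the orbit $Ly$ is closed in $F_h$.
\end{lemma}

\begin{proof}
We use the Kempf-Ness theorem \cite{KN}: an orbit of a reductive group that contains a vector of minimal norm is closed, and its minimal vectors form one orbit of the maximal compact subgroup.

View $f$ as a function on $C\times F$, and let $Y=\{f=1\}$ and $G_0=\ker\sigma$. Then $\C[C\times F]^{G_0}=\C[f]$, so $Y$ has a unique closed $G_0$-orbit. Hence the vectors of minimal norm in $Y$ lie on this orbit and are conjugate under $K$. Since $C=\C\cdot K\varepsilon(v)$, there is $t>0$ such that for each $y\in\Sigma$ some point of $\C^*\varepsilon(v)\times\{ty\}$ is a minimal vector of $Y$. Thus any two points of $\Sigma$ are conjugate under $K\cap P=K\cap L$. The $G$-orbit of a minimal vector is closed in $\{f\ne0\}$, so $Py$ is closed in $F_h$.

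Finally, $y$ has minimal norm in its level set of $h$. Its orbit under $\ker(\lambda|_L)$ is therefore closed, and so $Ly$ is closed in $F_h$.
\end{proof}

Condition (d) does not depend on the choice of $y_0\in\mathcal O$, so we fix $y_0\in\Sigma$. We compare (b), (c) and (d) with the condition
\begin{itemize}
\item[(e)] $P^-y_0=Ly_0$.
\end{itemize}
The main step is (b)$\Rightarrow$(e). For $\phi\in h^{-k_0}\C[F]$, with $k_0\in\N$, and for integers $k\ge k_0$, put
\[\omega_\phi(k)=\frac{\langle\phi h^k,h^k\rangle}{\|h^k\|^2}.\]

\begin{lemma}\label{lem:rational}
For all $k\ge k_0$, the values $\omega_\phi(k)$ are given by a rational function whose poles are negative real numbers. If $\deg b_h=\deg h$, then there is a non-zero polynomial $\theta$, independent of $\phi$, such that $\theta\omega_\phi\in\C[s]$.
\end{lemma}

\begin{proof}
Averaging over $K\cap L$, we may assume that $\phi$ is $L$-invariant. Let $W$ be the $P$-module generated by $\uu\phi$. It is finite-dimensional, and each of its weights $\nu$ is a non-empty sum of positive roots. The $G$-module generated by $Wh^k$ has all its highest weights of the form $k\lambda+\nu$. Let $\Omega$ be the Casimir operator, with eigenvalue $\chi(\mu)=(\mu,\mu+2\rho)$ on the module of highest weight $\mu$. Then
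\[\Pi_k=\prod_\nu\big(\Omega-\chi(k\lambda+\nu)\big)\]
kills $Wh^k$. Consequently $\uu$ kills $\Pi_k(\phi h^k)$, so this polynomial lies in $A_k$ and equals $a(k)h^k$. As $\Pi_k$ is a differential operator depending polynomially on $k$, the function $a$ is a polynomial. Pairing with $h^k$ gives
\[a(k)=\pm\,\omega_\phi(k)\prod_\nu\big(2k(\lambda,\nu)+(\nu,\nu+2\rho)\big).\]
Since $(\lambda,\nu)\ge0$ and $(\nu,\nu+2\rho)>0$, the first assertion follows.

Now assume $\deg b_h=\deg h$. Put $c(k)=b_h(k)\|h^k\|^2/\|h^{k+1}\|^2$. By Lemma \ref{lem:norm} and the Cayley identity for $f$, we have $c\doteq b_Ib_h/b_f$. This is a rational function of degree zero. Choose $T\in D_F[s]$ with $Th^{s+1}=b_hh^s$. Then
\[c(k)\,\omega_\phi(k)=\frac{\langle T(k)^*(\phi h^k),h^{k+1}\rangle}{\|h^{k+1}\|^2}.\]
Let $\mathcal F$ be the $\C[s]$-span of all the $\omega_\phi$. The last identity shows that for every $\omega\in\mathcal F$ there is $\omega'\in\mathcal F$ with $c(s)\omega(s)=\omega'(s+1)$. By iteration,
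\[c(s)c(s+1)\cdots c(s+N-1)\,\omega(s)\]
has no poles in $\operatorname{Re}s\ge-N$. Therefore
\[\ord_z\omega\ge-e(z)\quad\text{for all }z\in\C,\qquad\text{where }e(z)=\sum_{i\ge0}\ord_{z+i}c.\]
Taking $\omega=1$ shows that $e\ge0$. The function $e$ is supported on finitely many cosets of $\Z$. On each of them it vanishes far to the right and is constant far to the left. These constants are non-negative and add up to $\deg c=0$, so they vanish. Thus $e$ has finite support, and we take $\theta=\prod_z(s-z)^{e(z)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
It remains to prove (b)$\Rightarrow$(e)$\Rightarrow$(c) and (d)$\Leftrightarrow$(e).

\smallskip
(b)$\Rightarrow$(e). Let $w$ be a homogeneous polynomial vanishing on the cone $Ly_0$. It vanishes on $\Sigma$ by Lemma \ref{lem:KN}. The \L{}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} gives an integer $a\geq 1$ and a constant $c_1$ such that $|w|^a\le c_1(1-|h|^2)$ on $\mathbb S$. Fix an integer $j>2\dim F+\deg\theta$.

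Let $k_0\in\N$, and let $w'$ be any homogeneous polynomial for which $\phi=w^{aj}w'/h^{k_0}$ has degree zero. Then
\[\omega_\phi(k)=\int_{\mathbb S}\phi\,|h|^{2k}\Big/\int_{\mathbb S}|h|^{2k}.\]
The first integrand is bounded by a constant times $(1-|h|^2)^j|h|^{2k-k_0}$, which is $O(k^{-j})$. The second integral is at least a positive constant times $k^{-2\dim F}$, as one sees on a ball of radius $1/k$ about $y_0$. So the polynomial $\theta\omega_\phi$ tends to $0$, and $\omega_\phi=0$. At $k=k_0$ this says that $\langle w^{aj}w',h^{k_0}\rangle=0$. Since $w'$ and $k_0$ are arbitrary,
\[(w^*)^{aj}h^k=0\qquad\text{for all }k\in\N.\]
Dividing by $h^k$ and taking the coefficient of $k^{aj\deg w}$ gives $\bar w(\nabla h)=0$. Hence the map $\Phi=\overline{\nabla h}:F\to F$ takes its values in the closure of $Ly_0$.

This map is characterized by $dh_y(z)=\langle z,\Phi(y)\rangle$. The $U$-invariance of $h$ gives $\Phi(uy)=(u^{-1})^*\Phi(y)$ for $u\in U$. Since $|h|$ is maximal on $\mathbb S$ at $y_0$, the vector $\Phi(y_0)$ is a non-zero multiple of $y_0$. It follows that $U^-y_0$ lies in the closure of $Ly_0$.

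For $\xi\in\uu^-$ we have $dh_{y_0}(\xi^*y_0)=0$. So $\langle\xi y_0,y_0\rangle=0$, and hence $dh_{y_0}(\xi y_0)=0$. The $L$-stable space $\uu^-h$ therefore vanishes on the closure of $Ly_0$, and $h$ is constant on $U^-y_0$. Since $Ly_0$ is closed in $F_h$, we get $U^-y_0\subset Ly_0$, which is (e).

\smallskip
(e)$\Rightarrow$(c). The variety $Y=Ly_0$ is affine by Lemma \ref{lem:KN}, and $U^-$ acts on it. The function $h$ is invertible on $Y$, so it is constant on the $U^-$-orbits. Let $\operatorname{Av}:\C[Y]\to\C$ be the Reynolds operator of $L$.

We claim that $\operatorname{Av}(\xi\phi)=0$ for $\xi\in\uu^-$ and $\phi\in\C[Y]$. The stabilizer $L_{y_0}$ is reductive by Matsushima's criterion. So $Y$ has an $L$-invariant volume form, defined up to sign. The square of the Jacobian of $\exp(t\xi)$ is an invertible regular function on $\mathbb A^1\times Y$, hence independent of $t$. Thus $\xi$ has divergence zero. Write the vector field $\xi$ as $\sum a_i\eta_i$, with $a_i\in\C[Y]$ and $\eta_i\in\operatorname{Lie}L$. Its divergence is $\sum\eta_ia_i$, so
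\[\operatorname{Av}(\xi\phi)=-\operatorname{Av}\Big(\phi\sum\eta_ia_i\Big)=0.\]

The functional $w\mapsto\operatorname{Av}(w/h^k)$ on $\C[F]$ thus kills $\uu^-\C[F]$. It also kills every $L$-isotypic component other than that of the character $k\lambda$. By (\ref{eq:split}) it kills the orthogonal complement of $A_k=\C h^k$, so it equals $\langle w,h^k\rangle/\|h^k\|^2$. Therefore
\[\frac{\langle w,h^*h^{k+1}\rangle}{\|h^{k+1}\|^2}=\operatorname{Av}\Big(\frac{hw}{h^{k+1}}\Big)=\frac{\langle w,h^k\rangle}{\|h^k\|^2}\]
for all $w$. This is the Cayley identity.

\smallskip
For the last two implications, put $H=G_{y_0}$ and let $H_u$ be its unipotent radical. The polynomial $q=f(\cdot,y_0)\in M_1$ is a non-zero $H$-semi-invariant, and $q(gv)=\sigma(g)^{-1}h(g^{-1}y_0)$. We view elements of $M_1$ as sections of a line bundle on $G/P$. Then $\{p\ne0\}$ is the big cell $P^-/L$.

\smallskip
(e)$\Rightarrow$(d). As $h$ is constant on $U^-y_0$, the quotient $q/p$ is constant on the big cell. So $q\in\C p$ and $H\subset P^-$. By (e), $H$ is transitive on $P^-/L$. By Mostow's theorem \cite{Mo}, $H=H_uR$ with $R$ reductive, and $R$ lies in a $P^-$-conjugate of $L$. So $R$ fixes a point of $P^-/L$, and $H_u$ is transitive on $P^-/L$.

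\smallskip
(d)$\Rightarrow$(e). Choose a maximal unipotent subgroup $N\supset H_u$ of $G$. Its open orbit on $G/P$ is the affine cell $\{q'\ne0\}$, where $q'$ spans $M_1^N$. Orbits of unipotent groups on affine varieties are closed, so $H_u$ is transitive on this cell. Hence $q/q'$ is constant, and $q\in\C\cdot Kp$. For $g\in K$ we have
\[|\langle q,gp\rangle|=|q(gv)|=|h(g^{-1}y_0)|,\]
and this is largest at $g=1$. So $|\langle q,p\rangle|=\|q\|$, which forces $q\in\C p$. Thus $H\subset P^-$, and $H$ is transitive on $P^-/L$. This gives $P^-=LH$, which is (e).
\end{proof}

\section{Examples and semi-invariants of quivers}\label{sec:ex}

\subsection{Examples}

\begin{example}\label{ex:product}
Let $g\ne0$ be any polynomial on $M_{m,l}\oplus F'$ with $g(AZ,z)=\det(A)^dg(Z,z)$ for $A\in\GL(m)$, where $d\ge1$. For $n\ge m$, put
\[f(X,Y,z)=g(XY,z),\qquad X\in M_{m,n},\ Y\in M_{n,l}.\]
This is a semi-invariant of $\GL(m)\times\GL(n)$. Its slice is $g(vY,z)$, and the entries of $vY$ and $z$ are $U$-invariant linear forms. By Theorem \ref{thm:linear},
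\[b_f(s)\doteq[s]^d_{n-m,n}\,b_g(s).\]
For instance, $m=1$ and $g=z_1^3+z_2^3$ give $\deg b_f=7>\deg f$. This $f$ does not have multiplicity-free weight for any reductive group.
\end{example}

\begin{example}\label{ex:fail1}
\emph{The product $b_Ib_h$ need not divide $b_f$.} Let $n\ge2$ and
\[f=(x\cdot y)(z\cdot y),\qquad x,z\in M_{1,n},\ y\in M_{n,1}.\]
Let $\GL(1)\times\GL(n)\times\GL(1)$ act, with the outer factors scaling $x$ and $z$. The $\GL(n)$-invariants are generated by $x\cdot y$ and $z\cdot y$, so $f$ has multiplicity-free weight. Example \ref{ex:product}, with $y$ in the role of $X$, gives
\[b_f(s)=(s+1)^2\Big(s+\frac n2\Big)\Big(s+\frac{n+1}2\Big).\]
Now slice at $x$. Then $b_I=s+n$ does not divide $b_f$, and $b_h^\circ$ has a pole at $-n$. In agreement with Theorem \ref{thm:iff}, the stabilizer of a pair $(y,z)$ with $z\cdot y\ne0$ is reductive.
\end{example}

\begin{example}\label{ex:fail2}
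\emph{The polynomial $b_f$ need not divide $b_Ib_h$.} Let $E=M_{1,2}$, and let $F$ be the space of binary cubics
\[y(x)=ax_1^3+3bx_1^2x_2+3cx_1x_2^2+ex_2^3.\]
Let $f$ be the product of $y(x)$ and its Hessian. Then $d=5$, the roots of $b_I$ are $-2/5,\dots,-6/5$, and $h\doteq a(ac-b^2)$.

The zero set of $h$ is the cone over a conic and a tangent line, times the $e$-axis. Blowing up the vertex, and then twice along the locus of tangency, gives a log resolution with multiplicities $1,2,3,4$. By \cite{Ka}, the roots of $b_h$ lie in $\frac1{12}\Z$. So $-8/5$ is not a root of $b_Ib_h$.

On the other hand, the orbit of $x_1^3+x_2^3$ is open in $F$. Near the point $(0,\,x_1^3+x_2^3)$, an analytic change of coordinates therefore turns $f$ into a unit times $x_1x_2(x_1^3+x_2^3)$. The $b$-function of a reduced binary quintic has the roots $-2/5,\dots,-8/5$, by the formula for isolated homogeneous singularities (see \cite{Ya}). Hence $b_f(-8/5)=0$.
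\end{example}

\begin{remark}
The weight in Example \ref{ex:fail2} is not multiplicity-free. We do not know whether $b_f$ always divides $b_Ib_h$ when the weight is multiplicity-free. Theorem \ref{thm:iff} gives the corresponding inequality of degrees and determines when equality holds.
\end{remark}

\subsection{The slice method for quivers}

Consider a representation space of a finite quiver, in which oriented cycles are allowed. Suppose that vertex $1$ meets a single arrow $a:1\to2$, and that the dimensions at $1$ and $2$ are $m\le n$. The opposite orientation of $a$ is handled by duality. Let $f$ be a semi-invariant of weight $\sigma$ that depends on $a$. Put $d=|\sigma(1)|$, and let $f_a$ be the slice at $a$. In \cite[Theorem 3.6]{L} the formula
\begin{equation}\label{eq:quiver}
b_f(s)\doteq[s]^d_{n-m,n}\,b_{f_a}(s)
\end{equation}
is proved when the weight of $f_a$ is multiplicity-free.

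\begin{corollary}
For every such $f$ we have $b_f\doteq[s]^d_{n-m,n}\,b^\circ_{f_a}$. Moreover:
\begin{itemize}
\item[(a)] If $a$ is the only arrow ending at $2$ and $\sigma(2)=0$, then (\ref{eq:quiver}) holds.
\item[(b)] Suppose that $\sigma$ is multiplicity-free. Let $W$ be the locally semi-simple representation of $f$, and let $W'$ be its restriction to the quiver with vertex $1$ deleted. Then (\ref{eq:quiver}) holds if and only if $1+\operatorname{rad}\operatorname{End}(W')$ has a dense orbit on the Grassmannian of $m$-dimensional subspaces of $W(2)$.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{thm:all}. In (a), the first fundamental theorem shows that $f$ depends on the arrows at $2$ only through their compositions with $a$. So Example \ref{ex:product} applies. In (b), the stabilizer of $W'$ is $\GL(m)\times\operatorname{Aut}(W')$. Its unipotent radical is $1+\operatorname{rad}\operatorname{End}(W')$, and Theorem \ref{thm:iff} applies.
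\end{proof}

\end{document}
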